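\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\newcommand{\Eh}{\widehat{\mathcal{E}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fo}{\mathfrak{o}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}

\begin{document}

\title{Good formal structure on projective surfaces\\
by intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
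\maketitle

\begin{abstract}
We give a short proof of Mochizuki's theorem that an algebraic flat
meromorphic connection on a smooth complex projective surface acquires a
good formal structure after blowing up. The slopes define nef divisors,
and the sum of their self-intersection numbers drops whenever a turning
point is blown up.
\end{abstract}

\section{Introduction}

\subsection{Main result}

Fix a smooth projective surface $X$ over $\CC$, a normal crossing divisor
$D\subset X$, and an algebraic locally free $\cO_X(*D)$-module $\cE$ of
rank $r\geq 1$ with a flat connection $\nabla$. We give a new proof of the
following theorem of T.~Mochizuki \cite[Theorem 1.1]{mochizuki}.

\begin{thm}\label{thm;main}
There is a composition of point blow ups $\pi:\widetilde X\to X$ such that
$\pi^*(\cE,\nabla)$ has a good formal structure at every point of
$\pi^{-1}(D)$.
\end{thm}

Good formal structure is defined in Subsection \ref{subsection;good}. We
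keep all the requirements of \cite{mochizuki}: the irregular values
converge, the orders of their differences are totally ordered, and at a
smooth point of $D$ the decomposition holds on the completion along $D$.
A point of $D$ with no good formal structure is called a turning point.
The proof shows that it is enough to blow up turning points, in any order,
and it bounds the number of steps.

\begin{thm}\label{thm;bound}
Suppose that $D$ has simple normal crossings. Put $R=\sum\rho_C\,C$, where
$C$ runs over the components of $D$ and $\rho_C$ is the largest slope
(the Poincar\'e--Katz rank) of $\cE$ along $C$. A sequence of blow ups,
each centred at a turning point of the current pull back of $\cE$, has
length at most $(r!)^2(r+1)^6\,(R\cdot R)$.
\end{thm}

On a curve, the Hukuhara--Turrittin--Levelt theorem splits a formal
connection, after ramification, into exponential twists of regular
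connections. On a surface this splitting exists at the generic points of
$D$, but it can degenerate at closed points. C.~Sabbah \cite{sabbah}
conjectured that blowing up removes the degeneration. He proved this in
rank at most $5$, and he treated the cross points of $D$ in any rank.
Y.~Andr\'e \cite{andre} obtained further partial results in his proof of
Malgrange's semicontinuity conjecture.

Mochizuki's proof of Theorem \ref{thm;main} reduces the connection modulo
large primes $p$ and resolves the discriminant of the $p$-curvature
uniformly in $p$. It also uses Sabbah's theorem on cross points.
K.~Kedlaya \cite{kedlaya1} gave a second proof, based on the variation of
spectral norms of differential operators and a finiteness argument on the
valuative tree. His proof also covers analytic and formal connections,
which we do not treat.

The present proof uses none of these tools. The only result on
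differential equations that it quotes is the classical theorem in one
variable (Theorem \ref{thm;HTL}). It also uses intersection numbers on
surfaces, the freeness of reflexive modules over a regular local ring of
dimension two, and the convergence of algebraic Laurent series in one
variable.

\subsection{Main ideas}

Consider first the connection $d+df$ of rank one. Its turning points are
the points of indeterminacy of $f$. The polar divisor of $f$ is nef, and
its self-intersection number drops when such a point is blown up. So the
process stops.

We run the same argument in any rank. Put
\[
 \cM:=\End\bigl(\cE\oplus\cO_X(*D)\bigr).
\]
Let $R_j$ be the divisor on $X$ whose coefficient along a component $C$ of
$D$ is the sum of the $j$ largest slopes of $\cM$ along $C$. We prove two
statements.
\begin{itemize}
\item Each $R_j$ is nef, even when there are turning points
(Proposition \ref{prop;nef}).
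\item If the formation of all the $R_j$ commutes with pull back under the
single blow up at $P$, then $P$ is not a turning point
(Proposition \ref{prop;balanced}).
\end{itemize}
Hence $(r!)^2\sum_j R_j^2$ is a non-negative integer which decreases each
time a turning point is blown up.

Both statements come from one lattice. We choose lattices adapted to the
formal decomposition at the generic points of $D$, and extend them across
$P$ by reflexivity. The extension is free, so the connection matrix has no
poles outside $D$. Its characteristic polynomial records the leading terms
of the irregular values, and this gives the first statement. Under the
hypothesis of the second statement, the leading matrix has distinct
eigenvalues at $P$ whenever we need them, and the usual splitting lemma
applies.

\subsection{Acknowledgement of earlier work}

Several ingredients are borrowed, although we prove them here. The
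extension of lattices by reflexivity goes back to B.~Malgrange
\cite{malgrange}. Irregular values are read off from the connection matrix
of a Deligne--Malgrange lattice in \cite[\S 2.2]{mochizuki}. Lemmas
\ref{lem;DM}, \ref{lem;leading} and \ref{lem;split} are versions of
standard facts; see \cite{levelt,essen-levelt}, \cite[\S 2]{andre} and
\cite[\S 2.5]{mochizuki}.

The idea of detecting turning points from the slopes of $\cE$ and
$\End(\cE)$ is due to Andr\'e \cite[\S 3]{andre} and Kedlaya
\cite[\S 4]{kedlaya1}. Proposition \ref{prop;balanced} is a variant of
Kedlaya's numerical criterion. Its hypothesis involves every partial sum
of the slopes, which is why it has a short direct proof.

The closest precedent for Proposition \ref{prop;nef} is also due to
Andr\'e. He views the leading terms of the irregular values on the normal
bundle, and obtains the inequality $R_1\cdot C\geq0$ for exceptional
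curves $C$ after first resolving the cross points
(\cite{andre}, \cite[\S 5]{andre2}). A related $p$-adic inequality is
\cite[Theorem 5.3.1]{kedlaya-swan}. Taking the resolution of turning
points as an input, Kedlaya \cite{kedlaya3} proved that the irregularity
b-divisor is relatively nef and that repeated blowing up of the turning
locus terminates. With the same input, H.~Hu and J.-B.~Teyssier
\cite{hu-teyssier} bounded the number of turning points. Mochizuki
\cite{mochizuki2} proved the boundedness of resolutions by means of wild
harmonic bundles.

What appears to be new here is the direct proof that all the $R_j$ are nef
before any resolution is available, and the use of $\sum_jR_j^2$ to
produce the resolution.

\section{Preliminary}

\subsection{Notation}

We write $t_e$ for an $e$-th root of a variable $t$. Let $k\supset\CC$ be
a field with a non-zero $\CC$-linear derivation $\partial$. Put
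$K=k(\!(t_e)\!)$ and $\fo_K=k[\![t_e]\!]$, and normalize the valuation by
$\ord t=1$. The derivation $\partial$ acts on $K$ through the
coefficients, and it commutes with $\theta:=t\partial_t$. The derivations
$\xi\in\fo_K\theta+\fo_K\partial$ are called \emph{logarithmic}. They
satisfy $\ord\xi(f)\geq\ord f$. An \emph{extension} of $K$ means a field
$k'(\!(t_{e'})\!)$ with $k'/k$ finite and $e\mid e'$.

A \emph{connection} over $K$ is a finite dimensional $K$-vector space $M$
with commuting operators $\nabla_\theta$ and $\nabla_\partial$ satisfying
the Leibniz rule. We define $\nabla_\xi$ by linearity in $\xi$. A
\emph{lattice} is the $\fo_K$-span of a basis. The matrix $A$ of
$\nabla_\xi$ in a frame $\boldsymbol v$ is defined by
$\nabla_\xi\boldsymbol v=\boldsymbol vA$. In the frame $\boldsymbol vG$ it
becomes
\begin{equation}\label{eq;gauge}
 G^{-1}AG+G^{-1}\xi(G).
\end{equation}
A decomposition of a lattice is \emph{flat} if its projectors commute with
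$\nabla$.

\subsection{Irregular values and slopes}

\subsubsection{Definition}

We quote the Hukuhara--Turrittin--Levelt theorem
(\cite{levelt}, \cite[Th\'eor\`eme 2.3.1]{andre}), combined with the usual
normal form of a regular connection.

\begin{thm}\label{thm;HTL}
Let $M$ be a connection of rank $m$ over $k(\!(t)\!)$, and put $e=m!$.
There are a finite Galois extension $k'/k$, a finite set
$\Irr(M)\subset t_e^{-1}k'[t_e^{-1}]$, and a decomposition into non-zero
$\nabla_\theta$-stable subspaces
\[
 M\otimes k'(\!(t_e)\!)=\bigoplus_{\fa\in\Irr(M)}M_\fa
\]
with the following property. In a suitable frame of $M_\fa$, the operator
$\nabla_\theta-\theta(\fa)$ has a matrix $\Gamma_\fa$ with entries in
$k'$, no two of whose eigenvalues differ by a non-zero element of
$e^{-1}\ZZ$.

Over any further extension, the polar parts $\fa$ and the summands $M_\fa$
are uniquely determined by the condition that $\nabla_\theta-\theta(\fa)$
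preserves a lattice of $M_\fa$.
\end{thm}

The theorem applies over any $K$ as above, by renaming the uniformizer. We
list the \emph{irregular values} $\fa$, with multiplicities $\dim M_\fa$,
as $\fa_1,\dots,\fa_m$ in such a way that the \emph{slopes}
$s_j:=\max(0,-\ord\fa_j)$ are non-increasing. We put $s_j=0$ for $j>m$,
and
\[
 \sigma_j:=s_1+\dots+s_j .
\]
By uniqueness, the irregular values are permuted by the Galois group and
do not change when $k$ is enlarged. Those of $M\oplus M'$ are obtained by
joining the two lists, and those of $\Hom(M,M')$ are the differences
$\fa'_i-\fa_j$.

If $\fa\neq0$, then $\nabla_\theta$ is injective on $M_\fa$. Indeed, for
$v\neq0$, the vector $\theta(\fa)v$ has smaller order than
$(\nabla_\theta-\theta(\fa))v$ in the above frame. Applying this to
$\End(M)$, we see that a flat endomorphism preserves each $M_\fa$.

\subsubsection{Deligne--Malgrange lattices}

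\begin{df}
A lattice $L\subset M$ is Deligne--Malgrange if, over some extension of
$K$, it is a direct sum of lattices $L_\fa\subset M_\fa$ such that
$\nabla_\xi-\xi(\fa)$ preserves $L_\fa$ for every logarithmic $\xi$.
\end{df}

This property passes to direct sums, to $\Hom$, and to flat direct
summands. It is kept when $k$ is enlarged. If $L$ is Deligne--Malgrange
and $\ord g\geq s_1$, then $g\nabla_\xi$ preserves $L$ for every
logarithmic $\xi$.

\begin{lem}\label{lem;DM}
In the situation of Theorem {\rm\ref{thm;HTL}}, $M\otimes k(\!(t_e)\!)$
has a Deligne--Malgrange lattice.
\end{lem}

\begin{proof}
Use the frames of Theorem \ref{thm;HTL}, and let $B_{\fa\fb}$ be the
blocks of the matrix of $\nabla_\partial-\bigoplus\partial(\fa)$. The
relation $[\nabla_\theta,\nabla_\partial]=0$ reads
\[
 \theta(B_{\fa\fb})+\theta(\fa-\fb)B_{\fa\fb}
 +\Gamma_\fa B_{\fa\fb}-B_{\fa\fb}\Gamma_\fb
 =\delta_{\fa\fb}\,\partial(\Gamma_\fa).
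\]
If $\fa\neq\fb$ and $B_{\fa\fb}\neq0$, the second term has smaller order
than all the others, which is impossible. For $p\neq0$, the coefficient of
$t^p$ in $B_{\fa\fa}$ is killed by the invertible operator
$p+\ad\Gamma_\fa$, so it vanishes. Thus the frames span a
Deligne--Malgrange lattice over $k'(\!(t_e)\!)$. The sum of its conjugates
under $\Gal(k'/k)$ is again Deligne--Malgrange. It is Galois stable, so it
descends to $k[\![t_e]\!]$.
\end{proof}

\subsubsection{Slopes and the connection matrix}

Let $c_j(A)$ denote the sum of the principal $j\times j$ minors of a
matrix $A$. Up to sign, it is a coefficient of the characteristic
polynomial.

\begin{lem}\label{lem;minors}
Let $\xi$ be logarithmic, and let $A$ be the matrix of $\nabla_\xi$ in a
frame of a Deligne--Malgrange lattice. Then $\ord c_j(A)\geq-\sigma_j$. If
$\xi=\theta$ and $s_j>s_{j+1}$, then
\[
 c_j(A)=(-1)^js_1\cdots s_j\cdot\fa_1\cdots\fa_j
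 +(\text{terms of order}>-\sigma_j).
\]
\end{lem}

\begin{proof}
By (\ref{eq;gauge}), over an extension $A$ is conjugate to the sum of
$\diag(\xi\fa_1,\dots,\xi\fa_m)$ and an integral matrix. Expanding the
minors gives
$c_j(A)=\sum_{|J|\leq j}b_J\prod_{i\in J}\xi(\fa_i)$, where each $b_J$ is
integral and $b_J=1$ if $|J|=j$. Every term has order at least
$-\sigma_j$. If $s_j>s_{j+1}$, only $J=\{1,\dots,j\}$ can attain this
order. Finally, $\theta(\fa_i)$ and $-s_i\fa_i$ have the same leading
term.
\end{proof}

\begin{lem}\label{lem;leading}
Let $g\in K$ have order $\rho>0$, and suppose that all slopes of $M$ are
at most $\rho$. Let $\xi$ be logarithmic, let $\Lambda$ be any lattice
preserved by $g\nabla_\xi$, and let $F$ be the induced $k$-linear
endomorphism of $\Lambda\otimes_{\fo_K}k$.
\begin{enumerate}
\item[\rm(i)] If $F$ is invertible, then all slopes of $M$ equal $\rho$.
\item[\rm(ii)] If $\xi=\theta$ and $\rho$ is a slope of $M$, then $F$ is
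not nilpotent.
\end{enumerate}
\end{lem}

\begin{proof}
After an extension, $M$ has a Deligne--Malgrange lattice
$\bigoplus L_\fa$. Fix $\fa$. The element $g\xi(\fa)$ is integral; let
$\lambda$ be its residue. The operator $T=g(\nabla_\xi-\xi(\fa))$
satisfies $T^lL_\fa\subset g^lL_\fa$ for all $l$. It also preserves the
lattice $\Lambda\cap M_\fa$ of $M_\fa$. Any two lattices are
commensurable, so $T$ is nilpotent on the non-zero subspace
$(\Lambda\cap M_\fa)\otimes k$ of $\Lambda\otimes k$. There it acts as
$F-\lambda$. Hence $\lambda$ is an eigenvalue of $F$. If $\fa$ has slope
less than $\rho$, then $\lambda=0$. If $\fa$ has slope $\rho$ and
$\xi=\theta$, then $\lambda\neq0$.
\end{proof}

\subsection{Good formal structure}\label{subsection;good}

We return to $(X,D)$ and $\cE$. After blowing up the nodes of the
components of $D$, we assume from now on that $D$ has simple normal
crossings. Put $d:=r!$. For $P\in D$, choose generators $x,y$ of the
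maximal ideal of $\cO_{X,P}$ such that $D$ is locally $\{x=0\}$ (a
\emph{smooth point}) or $\{xy=0\}$ (a \emph{cross point}). Define the
local ring
\[
 \Oh:=
 \begin{cases}
 \bigcup_\Delta H(\Delta)[\![x_d]\!] & \text{at a smooth point,}\\
 \CC[\![x_d,y_d]\!] & \text{at a cross point.}
 \end{cases}
\]
Here $H(\Delta)$ is the ring of holomorphic functions of $y$ on a disc
$\Delta$ around $0$. Thus, at a smooth point, we complete a small ramified
neighbourhood along $D$. Let $\Oh(*D)$ be the ring obtained by inverting
the equation of $D$, and put $\Eh:=\cE_P\otimes_{\cO_{X,P}}\Oh$. A
\emph{lattice} of a free $\Oh(*D)$-module is the $\Oh$-span of a basis.

A \emph{type} is a pair $(\alpha,\beta)\neq(0,0)$ of non-negative elements
of $d^{-1}\ZZ$, with $\beta=0$ at a smooth point. Types are partially
ordered componentwise. We say that $f\in\Oh(*D)$ \emph{has type}
$(\alpha,\beta)$ if $x^\alpha y^\beta f$ is a unit of $\Oh$.

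\begin{df}\label{df;good}
$(\cE,\nabla)$ has a good formal structure at $P$ if there is a flat
decomposition $\Eh=\bigoplus_\fa\Eh_\fa$, indexed by finitely many
convergent elements $\fa\in\Oh(*D)$, such that:
\begin{itemize}
\item $\nabla-d\fa$ has logarithmic poles along $D$ on some lattice of
$\Eh_\fa$;
\item each non-zero $\fa$ and each non-zero difference $\fa-\fb$ has a
type;
\item the types of the differences form a totally ordered set.
\end{itemize}
\end{df}

This is the notion of \cite[\S 2.4]{mochizuki}. We have only specified the
coordinates and the ramification index, which may be chosen freely there,
and asked that regularity be exhibited by a free lattice.

\subsection{A lattice around a point of $D$}\label{subsection;lattice}

Let $C$ be the component $\{x=0\}$ of $D$. Taylor expansion in $x$
identifies the completion of $\CC(X)$ along $C$ with $\CC(C)(\!(x)\!)$. We
take $\partial=\partial_y$. This defines the irregular values and the
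slopes of a connection \emph{along $C$}.

The logarithmic derivations are spanned by the vector fields tangent to
$C$, so they do not depend on $(P,x,y)$. Hence the lattices $L_\fa$ given
by Lemma \ref{lem;DM} in one coordinate system are preserved by
$\nabla_\theta-\theta(\fa)$ for the derivation $\theta$ of any other. By
the uniqueness in Theorem \ref{thm;HTL}, \emph{the irregular values along
$C$ are independent of the coordinates, modulo elements of non-negative
order}. In particular, so are the slopes.

Put $\theta_1=x\partial_x$, $\theta_2=y\partial_y$ and
$\theta_0=\theta_1+\theta_2$. We embed $\Oh(*D)$ in three fields:
\[
\begin{array}{lll}
 K_1=\CC(\!(y_d)\!)(\!(x_d)\!), & (\theta,\partial)=(\theta_1,\theta_2),\\[2pt]
 K_2=\CC(\!(x_d)\!)(\!(y_d)\!), & (\theta,\partial)=(\theta_2,\theta_1),\\[2pt]
 K_0=\CC(u_d)(\!(x_d)\!), & (\theta,\partial)=(\theta_0,\theta_2),
 & \text{where } y_d=u_dx_d.
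\end{array}
\]
Their valuations $\ord_1$, $\ord_2$, $\ord_0$ are the order in $x$, the
order in $y$, and the lowest total degree. All three $\theta_\nu$ are
logarithmic in each field. An element $f\in\Oh(*D)$ lies in $\Oh$ if and
only if $\ord_1f\geq0$ and $\ord_2f\geq0$. In that case its residue in
$K_0$ is the constant $f(P)$.

For a connection on $(X,D)$, the slopes over $K_1$ and $K_2$ are the
slopes along $\{x=0\}$ and $\{y=0\}$. The latter are zero at a smooth
point. The slopes over $K_0$ are the slopes along the exceptional curve of
the blow up at $P$, as one sees in the chart $(x,u)$.

\begin{lem}\label{lem;lattice}
$\Eh$ has a lattice which spans Deligne--Malgrange lattices over $K_1$ and
over $K_2$.
\end{lem}

\begin{proof}
Put $B=\cO_{X,P}[x_d]$ and $z=x$ at a smooth point, and
$B=\cO_{X,P}[x_d,y_d]$ and $z=xy$ at a cross point. Then $B\subset\Oh$ is
a regular local ring of dimension two. For each height one prime
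$\mathfrak p\ni z$, Lemma \ref{lem;DM} gives a Deligne--Malgrange lattice
$\Lambda_{\mathfrak p}$ of $\cE$ over the $\mathfrak p$-adic completion of
the fraction field of $B$. Let $N$ consist of the elements of
$\cE_P\otimes B$ which lie in these one or two lattices.

If $N_0$ is the $B$-span of a frame of $\cE_P$, then
$z^lN_0\subset N\subset z^{-l}N_0$ for large $l$. So $N$ is finitely
generated, and $N[1/z]=\cE_P\otimes B$. Clearing denominators shows that
$N_{\mathfrak p}$ is the intersection of $\Lambda_{\mathfrak p}$ with the
generic fibre, so its completion is $\Lambda_{\mathfrak p}$. It follows
that $N$ is the intersection of its localizations at all height one
primes. Hence $N$ is reflexive \cite[VII, \S 4.2]{bourbaki}, and therefore
free \cite[Corollary 1.4]{hartshorne}.

We take the lattice $N\otimes_B\Oh$. At a smooth point the condition over
$K_2$ holds because the connection matrix has no pole along $\{y=0\}$.
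\end{proof}

Put $V:=\Eh\oplus\Oh(*D)\,v_0$ with $\nabla v_0=0$, so that
$\End(V)=\cM_P\otimes\Oh$. From now on, $L\subset V$ denotes the direct
sum of the lattice of Lemma \ref{lem;lattice} and $\Oh v_0$. Then
$\End(L)$ spans Deligne--Malgrange lattices over $K_1$ and $K_2$. We make
no such claim over $K_0$.

\section{Balanced points}

\subsection{Splitting}

\begin{lem}\label{lem;split}
Let $N$ be a lattice in a flat connection over $\Oh(*D)$. Let
$(\alpha,\beta)$ be a type, and put $g=x^\alpha y^\beta$. Suppose that
$g\nabla_{\theta_0}$ preserves $N$, and that its matrix $A$ has at least
two distinct eigenvalues at $P$. Then there is a flat decomposition
$N=N'\oplus N''$ into non-zero free modules such that the matrices $A'$
and $A''$ of $g\nabla_{\theta_0}$ on the summands have no common
eigenvalue at $P$.
\end{lem}

\begin{proof}
At a cross point, we work in $\CC[\![x_d,y_d]\!]$ with the ideal
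$I=(x_d,y_d)$. At a smooth point, we work in $H(\Delta)[\![x_d]\!]$, for a
small fixed $\Delta$, with $I=(x_d)$. In both cases the ring is
$I$-adically complete, and $g\theta_0(I^l)\subset I^{l+1}$ for $l\geq0$.

Divide the eigenvalues of $A(P)$ into two non-empty disjoint sets. Using
the corresponding spectral projectors of $A_0:=A\bmod I$, choose a frame
in which $A_0$ is block diagonal. Its two blocks have no common eigenvalue
(at any point of $\Delta$, in the smooth case). So $\ad A_0$ is invertible
on block off-diagonal matrices.

Suppose that the off-diagonal part $A^{\rm off}$ has entries in $I^l$,
where $l\geq1$. Solve $[A_0,Y]=-A^{\rm off}$, with $Y$ off-diagonal and
with entries in $I^l$. By (\ref{eq;gauge}), the change of frame $1+Y$
replaces $A$ by $A+[A_0,Y]$ modulo $I^{l+1}$. So the new off-diagonal part
has entries in $I^{l+1}$. In the limit we get a frame in which
$A=\diag(A',A'')$.

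Let $Z$ be the upper right block of the matrix of $\nabla_{\theta_1}$ in
this frame. From $[\nabla_{\theta_0},\nabla_{\theta_1}]=0$ we get
$g\theta_0(Z)+A'Z-ZA''=0$. If $Z\neq0$, its homogeneous part $Z_0$ of
lowest total degree satisfies $A'(P)Z_0=Z_0A''(P)$, which forces $Z_0=0$.
So $Z=0$. The lower left block vanishes in the same way, and the
decomposition is flat.
\end{proof}

\subsection{A sufficient condition for good formal structure}

Let $s^\nu_1\geq s^\nu_2\geq\cdots$ be the slopes of $\End(V)$ over
$K_\nu$, for $\nu=0,1,2$.

\begin{df}
The point $P$ is balanced if $s^0_j=s^1_j+s^2_j$ for every $j$.
\end{df}

\begin{prop}\label{prop;balanced}
If $P$ is balanced, then $(\cE,\nabla)$ has a good formal structure at
$P$.
\end{prop}

\begin{proof}
Let $S$ be the set of non-zero pairs $(s^1_j,s^2_j)$. It is a totally
ordered set of types. Call a connection over $\Oh(*D)$ \emph{pure of type}
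$(\alpha,\beta)$ if all its slopes over $K_1$, $K_2$, $K_0$ are equal to
$\alpha$, $\beta$, $\alpha+\beta$ respectively.

Consider the flat decompositions $L=\bigoplus L_i$ into non-zero free
modules such that $V_i:=L_i(*D)$ satisfy the following conditions.
\begin{enumerate}
\item[(a)] The three slope sequences of $W:=\bigoplus_i\End(V_i)$ are
obtained from those of $\End(V)$ by deleting the same number of initial
terms.
\item[(b)] For $i\neq j$, the connection $\Hom(V_j,V_i)$ is pure of a type
in $S$.
\end{enumerate}
The decomposition with one summand is an example. Choose one with the
largest number of summands. Since $P$ is balanced, (a) shows that the
largest slopes of $W$ over $K_1$, $K_2$, $K_0$ have the form $\alpha$,
$\beta$, $\alpha+\beta$, where $(\alpha,\beta)\in S\cup\{(0,0)\}$. Put
$g=x^\alpha y^\beta$.

In a frame of $L_i$, write the connection form as $\omega_i\id+\Omega_i$,
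where $\Omega_i$ has trace zero. The trace of the flatness equation gives
$d\omega_i=0$. So $\nabla-\omega_i$ is also flat on $V_i$. The connection
on $\End(V_i)$ is $d+\ad\Omega_i$.

\medskip\noindent
{\bf Step 1.} \emph{The matrices $g\,\Omega_i(\theta_\nu)$ have entries in
$\Oh$.}

The lattice $\End(L_i)$ is a flat direct summand of $\End(L)$. So it is
Deligne--Malgrange over $K_1$ and $K_2$, with slopes at most $\alpha$ and
$\beta$ respectively. Therefore the entries of
$g\ad\Omega_i(\theta_\nu)$ are integral in $K_1$ and $K_2$, and hence lie
in $\Oh$. The entries of a matrix of trace zero are rational linear
combinations of the entries of its image under $\ad$. This proves the
claim.

\medskip\noindent
{\bf Step 2.} \emph{We have $(\alpha,\beta)=(0,0)$.}

Suppose not. Choose $i$ such that $\alpha+\beta$ is a slope of $\End(V_i)$
over $K_0$, and put $A=g\,\Omega_i(\theta_0)$. By Step 1,
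$g\nabla_{\theta_0}$ preserves $\End(L_i)\otimes\fo_{K_0}$, and its
reduction is $\ad A(P)$. By Lemma \ref{lem;leading}(ii), $\ad A(P)$ is not
nilpotent. So $A(P)$ has two distinct eigenvalues. Lemma \ref{lem;split},
applied to $\nabla-\omega_i$, gives a flat decomposition
$L_i=L'\oplus L''$.

Put $H=\Hom(L',L'')\oplus\Hom(L'',L')$. The matrix of $g\nabla_{\theta_0}$
on $H$ is invertible over $\Oh$, because its eigenvalues at $P$ are
differences between an eigenvalue of $A'(P)$ and one of $A''(P)$. The
slopes of $H(*D)$ are bounded by the largest slopes of $W$. We apply Lemma
\ref{lem;leading}(i) with $\xi=\theta_0$ over each $K_\nu$ for which
$\ord_\nu g>0$. Over the other $K_\nu$, all slopes of $W$ are zero. It
follows that $H(*D)$ is pure of type $(\alpha,\beta)$.

Replacing $L_i$ by $L'$ and $L''$ removes the summand $H(*D)$ from $W$.
This deletes the same number of largest terms from each of the three slope
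sequences, so (a) still holds. Condition (b) also holds, because a
non-zero direct summand of a pure connection is pure of the same type.
This contradicts the maximality of the number of summands.

\medskip\noindent
{\bf Step 3.} \emph{The irregular values.}

Now $g=1$, so every $\Omega_i$ has logarithmic poles by Step 1. Expand
\[
 \omega_i=\sum_{p,q}x^py^q
 \Bigl(f_{pq}\frac{dx}{x}+h_{pq}\frac{dy}{y}\Bigr).
\]
Since $\omega_i$ is closed, $qf_{pq}=ph_{pq}$. So each term with
$(p,q)\neq(0,0)$ is the differential of a constant multiple of $x^py^q$.
Let $\fa_i$ be the sum of these primitives over the pairs with $p<0$ or
$q<0$. At a smooth point, $\fa_i$ is a polynomial in $x_d^{-1}$ whose
coefficients are holomorphic in $y$. In both cases $\fa_i\in\Oh(*D)$, and
$\nabla-d\fa_i$ has logarithmic poles on $L_i$. In particular, over each
$K_\nu$, the only irregular value of $V_i$ is the polar part of $\fa_i$.

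We check that $\fa_i$ also converges at a cross point. Its part with $p<0$
is an irregular value of $\cE\oplus\cO_X(*D)$ along $C=\{x=0\}$. So its
finitely many coefficients in $\CC(\!(y_d)\!)$ are algebraic over
$\CC(C)$, hence over $\CC(y)$, and they converge. By symmetry, the part
with $q<0$ converges. The two parts share only finitely many terms, so
$\fa_i$ converges.

Let $i\neq j$, and let $(\alpha',\beta')\in S$ be the type of
$\Hom(V_j,V_i)$ given by (b). Then $f=\fa_i-\fa_j$ satisfies
\[
 \ord_1f\geq-\alpha',\qquad \ord_2f\geq-\beta',\qquad
 \ord_0f=-\alpha'-\beta'.
\]
The inequalities say that $x^{\alpha'}y^{\beta'}f\in\Oh$, and the equality
says that it does not vanish at $P$. So the $\fa_i$ are distinct, and
their differences have types in the totally ordered set $S$.

\medskip\noindent
{\bf Step 4.} \emph{Removal of the trivial summand.}

The components of $v_0$ in the $V_i$ are flat. If $\fa_i\neq0$, it has a
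pole in $K_1$ or $K_2$, so $V_i$ has no non-zero flat section. Hence
$\fa_{i_0}=0$ for exactly one index $i_0$, and $v_0\in L_{i_0}$. Since
$v_0$ does not vanish at $P$, the module $L_{i_0}/\Oh v_0$ is free. We
obtain the flat decomposition
\[
 \Eh\simeq V/\Oh(*D)v_0
 =(L_{i_0}/\Oh v_0)(*D)\oplus\bigoplus_{i\neq i_0}V_i .
\]
Each non-zero $\fa_i=\fa_i-\fa_{i_0}$ has a type by Step 3. All the
conditions of Definition \ref{df;good} are satisfied.
\end{proof}

\section{Resolution of turning points}

\subsection{Positivity of the slope divisors}

The connection $\cM$ has rank $n=(r+1)^2$. For a component $C$ of $D$, let
$s_j(C)$ be the slopes of $\cM$ along $C$, and let $\sigma_j(C)$ be their
partial sums. They lie in $d^{-1}\ZZ$, because the irregular values of
$\cM$ are the differences of those of $\cE\oplus\cO_X(*D)$. For $j\geq0$,
put
\[
 R_j:=\sum_C\sigma_j(C)\,C .
\]
These are effective $\mathbb Q$-divisors, with $R_0=0$ and $R_j=R_n$ for
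$j\geq n$.

\begin{prop}\label{prop;nef}
We have $R_j\cdot C\geq0$ for every $j$ and every component $C$ of $D$. In
particular, $R_j^2\geq0$.
\end{prop}

\begin{proof}
Fix $C$. Suppose first that $s_j(C)>s_{j+1}(C)$, and put
$\sigma=\sigma_j(C)$. Let $P\in C$, and choose coordinates at $P$ with
$C=\{x=0\}$. The first $j$ irregular values $\fa_1,\dots,\fa_j$ of $\cM$
along $C$ are permuted by the Galois group. So their product lies in
$\CC(C)(\!(x)\!)$, and $\sigma$ is an integer. Write
\[
 \fa_1\cdots\fa_j=h\,x^{-\sigma}+(\text{higher order terms in }x),
 \qquad h\in\CC(C)^\times .
\]
Each factor has a pole. By Subsection \ref{subsection;lattice}, the
leading term $hx^{-\sigma}$ therefore defines a non-zero rational section
$\tau$ of $\cO_X(\sigma C)|_C$ which is independent of $(P,x,y)$. The
order of $\tau$ at $P$ is the order of $h$ in $y$.

Let $A$ be the matrix of $\nabla_{\theta_1}$ in a frame of $\End(L)$, so
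that $c_j(A)\in\Oh(*D)$. We apply Lemma \ref{lem;minors} twice. Over
$K_1$, it shows that the coefficient of $x^{-\sigma}$ in $c_j(A)$ is a
non-zero constant multiple of $h$. Over $K_2$, it shows that every
monomial in $c_j(A)$ has exponent at least $-(s^2_1+\dots+s^2_j)$ in $y$.
Hence $\tau$ has no pole at the smooth points of $D$, and has a pole of
order at most $\sigma_j(C')$ at a cross point $P\in C\cap C'$. Taking the
degree of $\tau$, we obtain
\[
 \sigma_j(C)\,C^2\geq-\sum_{C'\neq C}\sigma_j(C')\,C'\cdot C .
\]
This says that $R_j\cdot C\geq0$.

For the remaining $j$, put $b_j=R_j\cdot C$. This sequence starts with
$b_0=0$ and is eventually constant. Suppose that its minimum is negative,
and let $j\geq1$ be the first index at which the minimum is attained. Then
$2b_j-b_{j-1}-b_{j+1}<0$. By the case already proved,
$s_j(C)=s_{j+1}(C)$. So the divisor
\[
 2R_j-R_{j-1}-R_{j+1}=\sum_{C'}\bigl(s_j(C')-s_{j+1}(C')\bigr)\,C'
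\]
is effective and does not contain $C$. Its intersection number with $C$ is
non-negative, which is a contradiction.
\end{proof}

\subsection{Proof of Theorems \ref{thm;main} and \ref{thm;bound}}

By Proposition \ref{prop;nef}, the number
\[
 \mu(X):=\sum_{j=1}^n(d\,R_j)^2
\]
is a non-negative integer. Let $\pi:X'\to X$ be the blow up at a point
$P\in D$, with exceptional curve $E$. The reduced divisor $\pi^{-1}(D)$
has simple normal crossings. Define $R'_j$ and $\mu(X')$ from $\pi^*\cE$
in the same way. The slopes along the strict transform of a component of
$D$ are unchanged, and the slopes along $E$ are the $s^0_i$. Hence
\[
 R'_j=\pi^*R_j-m_jE,\qquad
 m_j=\sum_{i\leq j}\bigl(s^1_i+s^2_i-s^0_i\bigr).
\]
Since $(\pi^*R_j)^2=R_j^2$, $\pi^*R_j\cdot E=0$ and $E^2=-1$, we get
\[
 \mu(X')=\mu(X)-\sum_{j=1}^n(d\,m_j)^2 .
\]
If $P$ is a turning point, it is not balanced, by Proposition
\ref{prop;balanced}. Then some $m_j$ is non-zero, and
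$0\leq\mu(X')<\mu(X)$. So a sequence of blow ups at turning points has
length at most $\mu(X)$. A sequence which cannot be continued ends on a
surface with no turning points. This proves Theorem \ref{thm;main}.

Finally, $R_1$ is the divisor $R$ of Theorem \ref{thm;bound}, and $jR-R_j$
is effective and supported on $D$. Proposition \ref{prop;nef} gives
$R_j^2\leq j\,R\cdot R_j\leq j^2R^2$. Hence $\mu(X)\leq d^2n^3R^2$, which
proves Theorem \ref{thm;bound}. \qed

\end{document}
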